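\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The Gladiator Game: Exact Thresholds and General Contest Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the gladiator game two teams divide their strength among their members, who then fight duels until one team is eliminated. Rinott, Scarsini and Yu proved that the weaker team shares its strength equally among some of its members, and found their number in extreme cases. We determine all equilibria, pure and mixed, for all team sizes and strengths. The number of active gladiators is a rounding of an explicit rational function of the parameters. We then let the odds in a duel be a power $\gamma$ of the strength ratio. Best responses are always equal divisions among a subset if and only if $\gamma\ge1$. For $\gamma\le1$ one team has a strictly dominant strategy. For $\gamma\ge\log_2(1+\sqrt2)$ we solve the game in closed form. For all $\gamma>1$ close enough to $1$, pure equilibria can fail to exist. The main tool is a third-order differential inequality for densities of linear combinations of exponential variables.
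\end{abstract}

\section{Introduction}

Colonel Blotto games, in which two opponents spread fixed resources over several contests, go back to Borel \cite{Bor}. Kaminsky, Luks and Nelson \cite{KLN} introduced a model in which the contests are successive random duels between gladiators, and expressed the probability of victory through sums of exponential variables.

Rinott, Scarsini and Yu \cite{RSY} studied the game in which each team chooses the strengths of its gladiators subject to a fixed total. Their main theorem states that pure equilibria exist, and that in each of them the stronger team divides its strength equally among all its members, and the weaker team among some number $r$ of them. They gave sufficient conditions for $r$ to be maximal and for $r=1$. Kharlamov \cite{Kha} described the equilibria, and the boundaries between them, when the stronger team has sufficiently many gladiators. Khodyakova \cite{Kho} studied a different objective, the expected strength of the survivors. In this literature the odds in a duel equal the ratio of the strengths. The case where they are a power $\gamma$ of that ratio, as in Tullock \cite{Tul}, was left open for $\gamma\notin\{0,1,\infty\}$ in \cite[Section~7]{RSY}.

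We prove the following.
\begin{enumerate}[(i)]
\item For $\gamma=1$ we find all equilibria for all values of the parameters. On an explicit scale, the threshold between $r$ and $r+1$ active gladiators lies in $(r,r+\frac12)$, whatever the team sizes.
\item For $\gamma\ge1$, every best response to an \emph{arbitrary} allocation is an equal division among a subset. This fails for every $\gamma<1$.
\item For $\gamma\le1$, equal division is strictly dominant for one team. For $\gamma\le1/2$ the other team treats all its members equally, except possibly for one favorite.
\item For $\gamma\ge\log_2(1+\sqrt2)$ the weaker team always does best with a single gladiator, and this constant is sharp.
\item The existence of pure equilibria does not extend to exponents slightly above $1$.
\end{enumerate}

For $\gamma=1$, statement (ii) was known when the opponent divides equally \cite[Theorem~4.3]{RSY}. Its analogue with a constant in place of the opponent is the outage theorem of Abbe, Huang and Telatar \cite{AHT}. From these papers and from Sz\'ekely and Bakirov \cite{SB} we take the method of perturbing two coefficients and writing the derivatives as densities with additional exponential summands. Total positivity is applied to such densities in \cite{RSY,Yu}. The proofs in \cite{AHT,RSY} end with explicit calculations for allocations that have two distinct positive values. We replace these by a differential inequality which holds for all coefficients.

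Section~\ref{se:model} sets up the game and Section~\ref{se:main} states the results. Section~\ref{se:ineq} presents the underlying inequalities, and Section~\ref{se:proofs} contains the proofs. Section~\ref{se:mono} records monotonicity consequences, and Section~\ref{se:comments} says what remains open.

\section{The model}\label{se:model}

Team $A$ has $m$ gladiators and total strength $c_A>0$; team $B$ has $n$ gladiators and total strength $c_B>0$. They simultaneously choose $\ba\in\mathbb R_+^m$ and $\bb\in\mathbb R_+^n$ with $\sum a_i=c_A$ and $\sum b_j=c_B$. Gladiators of strength zero take no part. The others fight independent duels in a fixed order, and strength $a$ beats strength $b$ with probability
\[
\frac{a^\gamma}{a^\gamma+b^\gamma},\qquad 0<\gamma<\infty .
\]
The loser is eliminated, and the winner continues with unchanged strength. Let $G(\ba,\bb)$ be the probability that $A$ eliminates all of $B$. The game is zero-sum, with payoff $G-\frac12$ to $A$. The game of \cite{RSY} is the case $\gamma=1$.

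An \emph{$r$-split} is an allocation with $r$ equal positive entries and all other entries zero. The \emph{equal split} is the $m$-split of $A$, or the $n$-split of $B$. We write $V(r,s)$ for the value of $G$ when $A$ uses an $r$-split and $B$ an $s$-split. By Proposition~\ref{pr:KLN} below,
\begin{equation}\label{eq:V}
V(r,s)=I\left(\frac{(c_A/r)^\gamma}{(c_A/r)^\gamma+(c_B/s)^\gamma},\,s,\,r\right),
\end{equation}
where $I(\cdot,s,r)$ is the distribution function of the $\mathrm{Beta}(s,r)$ law.

\section{Main results}\label{se:main}

We begin with the original game. Define
\begin{equation}\label{eq:eta}
\eta=\frac{n\,c_A}{3\,\bigl((n-1)c_B-n\,c_A\bigr)}
\end{equation}
if the denominator is positive, and $\eta=\infty$ otherwise.

\begin{theorem}\label{th:one}
For every $n\ge2$ there are numbers $\xi_1,\xi_2,\dots$, depending only on $n$, with
\[
r<\xi_r<r+\tfrac12 ,
\]
such that the following holds for $\gamma=1$ and $c_A\le c_B$. If $\eta=\infty$ (which includes the case $n=1$), let $\mathcal R=\{m\}$. Otherwise let
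\[
\mathcal R=\{r\in\{1,\dots,m\}:\ \eta\ge\xi_{r-1}\text{ if }r>1,\ \text{ and }\ \eta\le\xi_r\text{ if }r<m\}.
\]
\begin{enumerate}[\rm(a)]
\item The equal split is the unique best response of $B$ to every strategy of $A$.
\item A pair of strategies, pure or mixed, is an equilibrium if and only if $B$ plays the equal split and $A$ plays only $r$-splits with $r\in\mathcal R$. The value is $V(r,n)-\frac12$ for any $r\in\mathcal R$.
\item If $\eta<\infty$, every $r\in\mathcal R$ equals $\min(m,\lfloor\eta\rfloor)$ or $\min(m,\lceil\eta\rceil)$. If $k-\frac12\le\eta\le k$ for an integer $k$, then $\mathcal R=\{\min(m,k)\}$.
\end{enumerate}
\end{theorem}

The number $\xi_r$ is the unique value of $\eta$ that solves the algebraic equation $V(r,n)=V(r+1,n)$. In terms of $\eta$, \cite[Theorem~3.1(b),(c)]{RSY} says that $r=m$ when $\eta=\infty$ and that $r=1$ when $\eta\le2/3$. For $m\ge2$ the exact conditions are $\eta\ge\xi_{m-1}$ and $\eta\le\xi_1$. As an example of the intermediate range, $n=20$, $c_A=100$ and $c_B=115$ give $\eta=3.60\ldots$, so $A$ uses exactly four gladiators whenever $m\ge4$.

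The next theorem describes best responses for every exponent. By symmetry it applies to both teams.

\begin{theorem}\label{th:best}
Let $\bb$ be any allocation of $B$, and let $\ba$ be a best response to it.
\begin{enumerate}[\rm(a)]
\item If $\gamma\ge1$, then $\ba$ is an $r$-split for some $r$.
\item If $\gamma\le1$ and $m^{1-\gamma}c_A^\gamma\ge\sum_jb_j^\gamma$, then $\ba$ is the equal split.
\item If $\gamma<1$, the entries of $\ba$ are positive and take at most three values. If they take three, the middle value occurs once. If exactly $k\ge2$ entries exceed the smallest entry, then $\gamma>k/(k+2)$. In particular, for $\gamma\le1/2$ at most one entry exceeds the smallest.
\end{enumerate}
\end{theorem}

Let $\gamma_0=\log_2(1+\sqrt2)=1.2715\ldots$.

\begin{theorem}\label{th:gamma}
\begin{enumerate}[\rm(a)]
\item Let $\gamma\le1$, and name the teams so that $m^{1-\gamma}c_A^\gamma\le n^{1-\gamma}c_B^\gamma$. The equal split is strictly dominant for $B$. The equilibria consist of this split and any mixture of best responses to it, so a pure equilibrium exists. For each $\gamma<1$ there are games in which none of these best responses is a split.
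\item For $\gamma\ge1$, the pure equilibria are exactly the pairs of an $r$-split and an $s$-split for which $(r,s)$ is a saddle point of the $m\times n$ matrix \eqref{eq:V}.
\item Let $\gamma\ge\gamma_0$ and $c_A\le c_B$. The value of the game is
\[
\min_{1\le s\le n}\left(1+\Bigl(\frac{c_B}{s\,c_A}\Bigr)^{\gamma}\right)^{-s}-\frac12 .
\]
Any mixture of $1$-splits for $A$ and any mixture of minimizing $s$-splits for $B$ form an equilibrium. There are no other equilibria, except possibly when $\gamma=\gamma_0$ and $c_A=c_B$. In contrast, if $\gamma<\gamma_0$, $c_A=c_B$ and $m=n\ge2$, then a $1$-split is not an equilibrium strategy.
\item There is $\varepsilon_0>0$ such that, for every $\gamma\in(1,1+\varepsilon_0)$, some game with $m=2$ has no pure equilibrium.
\end{enumerate}
\end{theorem}

\section{Probability inequalities}\label{se:ineq}

Throughout, $X,X_i,Y_j$ are independent standard exponential variables, and $Z_r,Z'_s$ are independent Gamma variables with shapes $r,s$ and scale $1$. The following is the formula of \cite{KLN} (see \cite[Proposition~4.1]{RSY}), applied to the strengths $a_i^\gamma$ and $b_j^\gamma$.

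\begin{proposition}\label{pr:KLN}
$G(\ba,\bb)=\PP\bigl(\sum_ia_i^\gamma X_i>\sum_jb_j^\gamma Y_j\bigr)$.
\end{proposition}

By the \emph{density with coefficients} $u_1,\dots,u_N$ we mean the density of $\sum u_iX_i$, where the $u_i$ are nonzero and both signs occur. It is positive and log-concave on $\mathbb R$, and it has bounded continuous derivatives up to order $N-2$.

\begin{theorem}\label{th:third}
Let $f$ be the density with coefficients $u_1,\dots,u_N$, where $N\ge5$, and let $\ell=\log f$. If $z\in\mathbb R$ satisfies $zu_i\le1$ for all $i$, then
\[
(\ell'+z)\,\ell'''\le2\,(\ell'')^2\qquad\text{on }\mathbb R .
\]
\end{theorem}

The second inequality compares consecutive splits. For fixed $n\ge1$ and $\mu>0$ put
\[
P_r(\mu)=\PP(\mu Z_r/r>Z'_n)=I\Bigl(\frac{\mu}{\mu+r},n,r\Bigr).
\]

\begin{theorem}\label{th:cross}
Let $r\ge1$. If $\mu\ge n-1$, then $P_{r+1}(\mu)>P_r(\mu)$. For $n\ge2$ there is $\xi_r\in(r,r+\frac12)$ such that, whenever $\mu=(n-1)\frac{3\eta}{3\eta+1}$ with $\eta>0$, the difference $P_{r+1}(\mu)-P_r(\mu)$ has the sign of $\eta-\xi_r$.
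\end{theorem}

\section{Proofs of the main results}\label{se:proofs}

We first collect some identities and prove the two inequalities. We then prove Theorem~\ref{th:best}, and deduce Theorems~\ref{th:one} and~\ref{th:gamma}.

Let $D=\mathrm d/\mathrm dx$ and $R_tf(x)=\EE f(x-tX)$. The operator $R_t$ appends the coefficient $t$, and $R_0$ is the identity. These operators commute with each other and with $D$. If $f$ has coefficients $u_i$, its characteristic function is $\prod_j(1-\mathrm iu_j\omega)^{-1}$, from which
\begin{gather}
(1+tD)R_tf=f,\qquad \partial_tR_tf=-DR_t^2f,\label{eq:res}\\
xf(x)=\sum_iu_iR_{u_i}f(x).\label{eq:size}
\end{gather}
We use two classical facts.
\begin{enumerate}[(F1)]
\item Such an $f$ is a P\'olya frequency function: $\det[f(x_i-y_j)]\ge0$ for all increasing sequences $(x_i),(y_j)$ of the same length \cite[Chapter~7]{Kar}.
\item If a nonzero continuous function on $(0,\infty)$ has at most $k$ sign changes, its Laplace transform has at most $k$ zeros, counted with multiplicity, in the interior of its interval of convergence \cite[Part~V, Chapter~1]{PS}.
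\end{enumerate}

\begin{lemma}\label{le:h}
Let $g$ have coefficients $u_1,\dots,u_N$, where $N\ge3$. Fix $x$, and put
\[
\sigma=\frac{g'(x)}{g(x)},\qquad h(t)=1-(1+\sigma t)\frac{R_tg(x)}{g(x)}.
\]
Then $h\ge0$ and $\sum_ih(u_i)=1$. If $t>0$ and $1+\sigma t>0$, then $h(t')\ge h(t)$ for all $t'>t$. If in addition $h(t)>0$, then $h>0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:size} and using \eqref{eq:res} gives $g+xg'=\sum_i(g-R_{u_i}g)$. Subtract $\sigma$ times \eqref{eq:size} and divide by $g(x)$ to get $\sum h(u_i)=1$.

If $1+\sigma t\le0$, then $h(t)\ge1$. Otherwise
\[
h(t)=1-\EE\,K\Bigl(\frac{tX}{1+\sigma t}\Bigr),\qquad K(y)=\frac{e^{\sigma y}g(x-y)}{g(x)}.
\]
The function $K$ is positive and log-concave, with $K(0)=1$ and $K'(0)=0$. Hence $K\le1$, and $K$ is nonincreasing on $[0,\infty)$. The remaining statements follow, since $t/(1+\sigma t)$ increases with $t$.
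\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:third}]
Fix $x_0$, and put $\alpha=\ell'(x_0)$, $\kappa=-\ell''(x_0)\ge0$ and $\tau=\ell'''(x_0)$. If $\kappa=0$, then $\ell''$ has a maximum at $x_0$, so $\tau=0$ and the inequality holds. Assume $\kappa>0$. At $x_0$, the ratios $(D-\alpha)^jf/f$ for $j=1,2,3$ are $0,-\kappa,\tau$. Therefore, with
\[
P(y)=(y-\alpha)^2+\frac\tau\kappa(y-\alpha)+\kappa,\qquad J=P(D)f,
\]
we have $J(x_0)=J'(x_0)=0$.

We claim that $J\ge0$ on $\mathbb R$. Let $y_1,y_2,y_3\to0$ in (F1), after taking divided differences of the columns. This shows that the determinant with rows $(f,f',f'')(x_i)$ is nonpositive for $x_1<x_2<x_3$. Column operations replace $f''$ by $J$. For $x\ne x_0$ and small $\delta>0$, the triple $(x_0,x_0+\delta,x)$ is an even permutation of an increasing triple. Dividing its determinant by $\delta$ and letting $\delta\to0$, we get
\[
0\ge J(x)\,(ff''-f'^2)(x_0)=-\kappa f(x_0)^2J(x),
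\]
which proves the claim.

Now apply $Q(D)$ to \eqref{eq:size}, where $Q(y)=(y+z)P(y)$, and evaluate at $x_0$. Since $Q(D)(xf)=xQ(D)f+Q'(D)f$, the left side becomes
\[
(D+z)P'(D)f(x_0)=\Bigl((\alpha+z)\frac\tau\kappa-2\kappa\Bigr)f(x_0).
\]
By \eqref{eq:res} and $J(x_0)=0$, the right side becomes
\[
\sum_iu_i(D+z)R_{u_i}J(x_0)=-\sum_i(1-zu_i)R_{u_i}J(x_0)\le0 .
\]
Hence $(\alpha+z)\tau\le2\kappa^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cross}]
The first step is a finite-$n$ version of a computation in the proof of \cite[Theorem~3.1(d)]{RSY}. Let $\mathrm B$ be the beta function and $C=\mu^n/(r\,\mathrm B(n,r))$. The recurrence $I(y,n,r+1)=I(y,n,r)+y^n(1-y)^r/(r\,\mathrm B(n,r))$ and the substitution $y=\mu/(\mu+t)$ give
\[
P_r-P_{r+1}=C\left[(n+r)\int_r^{r+1}\frac{t^r\dd t}{(\mu+t)^{n+r+1}}-\frac{r^r}{(\mu+r)^{n+r}}\right].
\]
The last term, including its sign, is the integral over $[r,r+1]$ of the derivative of $(r+1-t)t^r(\mu+t)^{-n-r}$. Adding the two integrands, we obtain
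\begin{equation}\label{eq:diff}
P_r-P_{r+1}=C\int_r^{r+1}(t-r)\bigl((n-1)t-(r+1)\mu\bigr)\,\omega(t)\dd t,\qquad \omega(t)=\frac{t^{r-1}}{(\mu+t)^{n+r+1}}.
\end{equation}
This is negative if $\mu\ge n-1$. Now let $n\ge2$ and $\mu=(n-1)\theta$, where $\theta=3\eta/(3\eta+1)$. Then \eqref{eq:diff} has the sign of
\[
L=\int_r^{r+1}(t-r)(t-T)\,\omega(t)\dd t,\qquad T=(r+1)\theta .
\]

\emph{The point $\eta=r$.} Here $T=3r(r+1)/(3r+1)\in(r,r+1)$. We have
\[
\int_r^{r+1}\frac{t-r}{t^3}\dd t=\frac1{2r(r+1)^2},\qquad \int_r^{r+1}\frac{t-r}{t^4}\dd t=\frac{3r+1}{6r^2(r+1)^3},
\]
so $\int_r^{r+1}(t-r)(t-T)t^{-4}\dd t=0$. The derivative of $t^4\omega(t)$ has the sign of $(r+3)\mu-(n-2)t$. This is positive on $[r,r+1]$, because $(r+3)\theta\ge r+1$. Comparing $t^4\omega(t)$ with its value at $T$ gives $L>0$.

\emph{The point $\eta=r+\frac12$.} Here $T=(r+1)(6r+3)/(6r+5)\in(r,r+1)$. The function $1-r/t$ has a negative fourth derivative, so Simpson's rule underestimates its integral:
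\[
\int_r^{r+1}\frac{t-r}t\dd t>\frac16\Bigl(\frac4{2r+1}+\frac1{r+1}\Bigr)=\frac1{2T}.
\]
Thus $\int_r^{r+1}(t-r)(t-T)t^{-1}\dd t<0$. The derivative of $t\omega(t)$ has the sign of $r\mu-(n+1)t<0$. Comparing $t\omega(t)$ with its value at $T$ gives $L<0$.

It remains to show that $P_r-P_{r+1}$ has at most one zero $\mu\in(0,\infty)$. The derivative $P_r'(\mu)$ is a constant multiple of $\mu^{n-1}(\mu+r)^{-n-r}$. So the derivative of $\log(P'_{r+1}/P'_r)$ has the sign of $n-\mu$, and $P'_r-P'_{r+1}$ has at most two zeros. Since $P_r-P_{r+1}$ tends to $0$ at both $0$ and $\infty$, Rolle's theorem completes the proof.
\end{proof}

In the proof of Theorem~\ref{th:best} we put $p=1/\gamma$ and call $w_i=a_i^\gamma$ the \emph{weights}, so that $\sum w_i^p=c_A$. Let $f$ be the density of $\sum w_iX_i-\sum b_j^\gamma Y_j$. Then $G=\int_0^\infty f$, and by \eqref{eq:res}
\begin{equation}\label{eq:grad}
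\partial G/\partial w_i=R_{w_i}f(0)>0 .
\end{equation}
This also holds at $w_i=0$. Best responses exist by compactness.

\begin{proof}[Proof of Theorem~\ref{th:best}(a)]
Here $p\le1$. Let $w$ be the largest weight, and suppose another weight $u$ satisfies $0<u<w$. We vary only these two, using the local coordinates $e_1=u+w$ and $e_2=uw$.

The budget constraint defines a curve $e_1=\varphi(e_2)$. If $p=1$, then $\varphi$ is constant. If $p<1$, then
\[
u^p+w^p=C_p\int_0^\infty\log(1+e_1y+e_2y^2)\,y^{-1-p}\dd y
\]
with $C_p>0$, by scaling. (Representations of this kind are used for entropies in \cite{JM}.) As a function of $(e_1,e_2)$, the right side has positive partial derivatives and a negative definite Hessian. Hence $\varphi'<0<\varphi''$. In both cases put $\sigma=-\varphi'(e_2)\ge0$.

Let $g=R_uR_wf$ and $q=R_uR_wg$. The density $q$ has at least seven coefficients, and the largest is $w$. Since $R_uR_w=(1+e_1D+e_2D^2)^{-1}$, differentiating characteristic functions gives
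\[
\frac{\partial G}{\partial e_j}=g^{(j-1)}(0),\qquad \frac{\partial^2G}{\partial e_i\partial e_j}=-2q^{(i+j-1)}(0).
\]
Put $k_j=(D-\sigma)^jq(0)/q(0)$. Along the curve, the first-order condition is $(D-\sigma)g(0)=0$, and
\begin{equation}\label{eq:second}
\frac{\mathrm d^2G}{\mathrm de_2^2}=\varphi''g(0)-2q(0)\,(k_3+\sigma k_2).
\end{equation}
We show that this is positive, which contradicts optimality.

With $\ell=\log q$, put $\alpha=\ell'(0)-\sigma$, $\kappa=-\ell''(0)\ge0$ and $\tau=\ell'''(0)$. Then
\[
k_1=\alpha,\qquad k_2=\alpha^2-\kappa,\qquad k_3=\tau-3\alpha\kappa+\alpha^3 .
\]
Let $z_u=\sigma+1/u$ and $z_w=\sigma+1/w$. By log-concavity and the first-order condition, $(D-\sigma)g\ge0$ on $(-\infty,0]$. The operators $R_u$ and $R_w$ preserve this property, so it passes to $q$ and to $R_ug=w(D-\sigma+z_w)q$. Thus
\begin{equation}\label{eq:Lambda}
\alpha\ge0,\qquad \Lambda:=k_2+z_wk_1=\alpha(\alpha+z_w)-\kappa\ge0 .
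\end{equation}
If $p=1$ both inequalities are strict, because $\sigma=0$ and $g'$ is not identically zero on $(-\infty,0]$.

Theorem~\ref{th:third} for $q$ with $z=1/w$, followed by \eqref{eq:Lambda}, gives
\[
(\alpha+z_w)\tau\le2\kappa^2\le2\kappa\alpha(\alpha+z_w).
\]
Hence $k_3-\alpha k_2=\tau-2\alpha\kappa\le0$. Also $g=uw(D-\sigma+z_u)(D-\sigma+z_w)q$, so the first-order condition reads $k_3+z_wk_2=-z_u\Lambda\le0$.

The affine function $y\mapsto k_3+yk_2$ is therefore nonpositive at $-\alpha$ and at $z_w$. Since $-\alpha\le\sigma<z_w$, we get $k_3+\sigma k_2\le0$. If $p<1$, then \eqref{eq:second} is positive because $\varphi''>0$. If $p=1$, then $\alpha>0$ and $\Lambda>0$ give $k_3+\sigma k_2<0$, and \eqref{eq:second} is again positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:best}(b)]
Let $C=m^{1-\gamma}c_A^\gamma$. By concavity every allocation has $\sum w_i\le C$, and the equal split has all weights equal to $C/m$. By \eqref{eq:grad}, it suffices to show that equal weights are the only maximizer of $G$ on the simplex $\{w_i\ge0,\ \sum w_i=C\}$.

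Suppose a maximizer has largest weight $w$ and another weight $u\in[0,w)$. Let $g=R_uR_wf$, with coefficients $u_i$. By hypothesis $\sum u_i\ge w$. Apply Lemma~\ref{le:h} at any mode $x$ of $g$. There $\sigma=0$, and $h(t)>0$ for all $t\ne0$. All $u_i$ are at most $w$ and one is negative, so \eqref{eq:size} yields
\[
x=\sum_iu_i\bigl(1-h(u_i)\bigr)>\sum_iu_i-w\ge0 .
\]
Every mode of $g$ is thus positive, and log-concavity gives $g'(0)>0$. By \eqref{eq:res} and \eqref{eq:grad}, moving weight from $w$ to $u$ increases $G$ at the rate $R_uf(0)-R_wf(0)=(w-u)g'(0)>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:best}(c)]
Here $p>1$. By \eqref{eq:grad}, moving strength $\delta$ to a gladiator who has none gains an amount of order $\delta^\gamma$ and loses $O(\delta)$. So all entries are positive. Put $F(y)=f(-y)$ and, for $t>0$,
\[
\psi(t)=tR_tf(0)=\int_0^\infty F(y)e^{-y/t}\dd y,\qquad \rho(t)=t^{-p}\psi(t).
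\]
The function $\rho$ is analytic, with $\rho(0+)=\infty$ and $\rho(\infty)=0$. We have $\partial G/\partial a_i=\gamma\rho(w_i)$, so all the $\rho(w_i)$ equal a common value $\lambda>0$. Moreover,
\begin{equation}\label{eq:repeat}
\rho'(t)\le0\quad\text{if two weights equal }t .
\end{equation}
Indeed, otherwise $\rho'$ remains positive near $t$ for nearby allocations, and a small transfer of strength between the two gladiators increases $G$.

If $\bb$ has only one positive entry, then $F$ is a decreasing exponential on $(0,\infty)$. In that case $\rho$ is strictly decreasing and all weights are equal. If $m\le2$ there is nothing more to prove. So we may assume that $f$ has at least five coefficients.

Let $\ell=\log F$. Theorem~\ref{th:third} for $F$ with $z=0$ shows that $1/\ell'$ is convex on the interval where $\ell'>0$. Hence
\[
\{y>0:\ \ell'(y)>(p-1)/y\}=\{y>0:\ \ell'(y)>0,\ (p-1)/\ell'(y)-y<0\}
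\]
is an interval, possibly empty. So $F(y)/y^{p-1}$ has at most three intervals of monotonicity, and $F(y)-\lambda y^{p-1}/\Gamma(p)$ has at most three sign changes. Its Laplace transform at $1/t$ is $t^p(\rho(t)-\lambda)$. By (F2), $\rho-\lambda$ has at most three zeros, counted with multiplicity. The weights therefore take at most three values. If they take three values $t_1<t_2<t_3$, these are simple zeros and $\rho'(t_2)>0>\rho'(t_3)$. By \eqref{eq:repeat}, $t_2$ occurs once.

\begin{claim}\label{cl:pair}
Let $0<u<t$ satisfy $\rho(u)=\rho(t)$ and $\rho'(u)\ge0\ge\rho'(t)$. Define $\sigma$ and $h$ as in Lemma~\ref{le:h}, for $g=R_uR_tf$ and $x=0$. Then $1+\sigma u>0$, $1+\sigma t>0$, and $h(u)+h(t)\ge1-\gamma$.
\end{claim}

\begin{proof}
Put $\alpha=1+\sigma u$ and $\beta=1+\sigma t$, so that $\alpha t-\beta u=t-u$. By \eqref{eq:res}, $\psi'(t)=R_t^2f(0)$, and
\begin{align*}
\psi(u)&=u\beta g(0),& u\psi'(u)&=tg(0)-(t-u)R_ug(0),\\
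\psi(t)&=t\alpha g(0),& t\psi'(t)&=ug(0)+(t-u)R_tg(0).
\end{align*}
In particular $\alpha,\beta>0$. The hypotheses on $\rho'$ become
\[
(t-u)\frac{R_ug(0)}{g(0)}\le t-pu\beta,\qquad (t-u)\frac{R_tg(0)}{g(0)}\le pt\alpha-u .
\]
Multiply these by $\alpha$ and $\beta$ respectively and add. This gives $h(u)+h(t)\ge1-p\alpha\beta$. Since $\rho(u)=\rho(t)$, we have $u\beta=cu^p$ and $t\alpha=ct^p$, where $c=(t-u)/(t^p-u^p)$. With $y=\frac12\log(t/u)$ we get $\alpha\beta=(\sinh y/\sinh py)^2\le p^{-2}$, and the claim follows.
\end{proof}

Suppose now that exactly $k\ge2$ weights exceed the smallest weight $t_1$.

If there are three values, apply the claim to $(t_2,t_3)$. The coefficients of $g$ include $t_1$, two copies of $t_2$ and $k$ copies of $t_3$. Lemma~\ref{le:h} gives $h(t_3)\ge h(t_2)$ and $h(t_1)>0$. Hence
\[
1>2h(t_2)+kh(t_3)\ge(k+2)(1-\gamma)/2 .
\]

If there are two values $t_1<t_2$, then $\rho'(t_2)\le0$ by \eqref{eq:repeat}, and $\rho$ has a local maximum at some $t\in(t_1,t_2]$. This is clear if $\rho'(t_2)<0$. If $\rho'(t_2)=0$, then $t_1$ is a simple zero of $\rho-\lambda$, $t_2$ is a double zero, and there are no others; so we can take $t=t_2$. Since $\rho$ is analytic and nonconstant, there are pairs satisfying the hypotheses of the claim that converge to $(t,t)$. In the limit $g=R_t^2f$, $h(t)\ge(1-\gamma)/2$, and $1+\sigma t=\psi(t)/(tg(0))>0$. This $g$ has the coefficient $t_1$ and $k+2$ coefficients that are at least $t$. Lemma~\ref{le:h} again gives $1>(k+2)(1-\gamma)/2$.

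In both cases $\gamma>k/(k+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}]
By Theorem~\ref{th:best}(b) with the teams exchanged, the equal split is the unique best response of $B$ to every pure strategy. Integration extends this to mixed strategies, which proves (a). The equilibria thus consist of this split and the mixtures of best responses to it.

By Theorem~\ref{th:best}(a), those best responses are the $r$-splits that maximize $V(r,n)=P_r(\mu)$, where $\mu=nc_A/c_B$. If $\eta=\infty$, then $\mu\ge n-1$. Otherwise $\mu=(n-1)\,3\eta/(3\eta+1)$. The numbers $\xi_r$ of Theorem~\ref{th:cross} increase strictly, so in both cases that theorem shows that the set of maximizers is $\mathcal R$. This proves (b), and (c) follows from $r<\xi_r<r+\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gamma}]
By scaling we may take $c_A=1$. Write $v_s=(c_B/s)^\gamma$. Then $V(r,s)=\PP(Z_r>r^\gamma v_sZ'_s)$, and in particular
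\begin{equation}\label{eq:V12}
V(1,s)=(1+v_s)^{-s},\qquad V(2,s)=(1+2^\gamma v_s)^{-s}\Bigl(1+\frac{2^\gamma sv_s}{1+2^\gamma v_s}\Bigr).
\end{equation}

\medskip\noindent(a) Every allocation of $A$ has $\sum a_i^\gamma\le m^{1-\gamma}c_A^\gamma\le n^{1-\gamma}c_B^\gamma$. Theorem~\ref{th:best}(b), applied to $B$, gives strict dominance and hence the description of the equilibria.

For $\gamma<1$ take $m=2$, and take $n$ with $n+1<2^{\gamma n}$. By \eqref{eq:V12}, $V(2,n)/V(1,n)\to(n+1)2^{-\gamma n}<1$ as $c_B\to\infty$. So for large $c_B$ the $2$-split is not a best response. By Theorem~\ref{th:best}(c), neither is a $1$-split.

\medskip\noindent(b) This follows from Theorem~\ref{th:best}(a), applied to both teams.

\medskip\noindent(c) We first note a fact that is also used in (d). For $\gamma>1$ and $c>0$, the derivative of
\begin{equation}\label{eq:unimodal}
s\mapsto s\log\bigl(1+(c/s)^\gamma\bigr),\qquad s>0,
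\end{equation}
has the sign of $(1+v)\log(1+v)/v-\gamma$, where $v=(c/s)^\gamma$. The first term increases from $1$ to $\infty$ with $v$. So \eqref{eq:unimodal} increases strictly up to a peak and then decreases strictly.

Let $s$ minimize $V(1,s)$, and put $v=v_s$. By (b), to obtain an equilibrium we must show that $V(r,s)\le V(1,s)$ for all $r\ge2$. Let $\bar v=2^{-\gamma_0}=\sqrt2-1$.

\emph{Step 1: a lower bound for $v$.} If $s=1$, then $v\ge1$, with equality only if $c_B=1$. If $s\ge2$, put $y=s/(s-1)\in(1,2]$. The inequality $V(1,s)\le V(1,s-1)$ is the first inequality in
\[
\frac{(1+v)^y-1}v\ \ge\ y^\gamma\ \ge\ y^{\gamma_0}\ \ge\ \frac{(1+\bar v)^y-1}{\bar v}.
\]
The last inequality is an equality at $y=1$ and $y=2$. It is strict in between, because $\log(2^{y/2}-1)$ is strictly convex in $\log y$: the power series of $2^{y/2}-1$ has positive coefficients. The leftmost expression increases strictly in $v$. Hence $v\ge\bar v$, with equality only if $s=2$, $\gamma=\gamma_0$ and $c_B=1$.

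\emph{Step 2: reduction to two cases.} Fix $r\ge2$ and let $\Psi(t)=e^t\,\PP(Z_r>r^{\gamma_0}t)-1$. The function $\log(1+\Psi)$ is concave, vanishes at $0$ with slope $1$, and tends to $-\infty$. So $\Psi$ changes sign once on $(0,\infty)$, from positive to negative. Exponential tilting gives
\[
\frac{V(r,s)}{V(1,s)}-1\ \le\ \frac{\PP(Z_r>r^{\gamma_0}vZ'_s)}{(1+v)^{-s}}-1=\EE\,\Psi\Bigl(\frac v{1+v}Z'_s\Bigr)=:U(s,v),
\]
with strict inequality if $\gamma>\gamma_0$. Increasing $s$ or $v$ multiplies the density of $\frac v{1+v}Z'_s$ by a strictly increasing function. Comparing that function with its value at the sign change of $\Psi$, we see that if $U\le0$ at one pair $(s,v)$, then $U<0$ at every other pair that is at least as large in both coordinates. By Step 1 it suffices to prove $U(1,1)\le0$ and $U(2,\bar v)\le0$. In both cases $(1+v)^{-s}=\frac12$.

\emph{Step 3: the two cases.} The inequality $U(1,1)\le0$ says that $(1+r^{-\gamma_0})^r\le2$. Equality holds at $r=1$ and $r=2$, so it follows from the unimodality of \eqref{eq:unimodal}.

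The inequality $U(2,\bar v)\le0$ says that $P_r(\mu_r)\le\frac12$, where $P_r$ is taken with $n=2$ and $\mu_r=r(2/r)^{\gamma_0}$. For $r=2$ equality holds by symmetry. For $r=3$ we use $\gamma_0>5/4$, which gives $\mu_3<15/8$, and
\[
P_3(15/8)=I(5/13,2,3)=14225/28561<\tfrac12 .
\]
For $r\ge4$ we have $\mu_r\le4(\sqrt2-1)<5/3$. By Theorem~\ref{th:cross}, $P_r(5/3)$ increases with $r$. Its limit is $1-\frac83e^{-5/3}$, which is less than $\frac12$ because $e^5<149<(16/3)^3$.

Thus $V(r,s)\le V(1,s)$ for $r\ge2$, and the inequality is strict unless $\gamma=\gamma_0$ and $c_B=1$. In a zero-sum game, mixtures of optimal strategies are optimal, and every optimal strategy is supported on best responses to any optimal strategy of the opponent. This gives the stated value and equilibria.

Finally, if $c_A=c_B$ and $m=n\ge2$, the value is $0$ by symmetry. For $\gamma<\gamma_0$ we have $V(1,2)=(1+2^{-\gamma})^{-2}<\frac12$, so a $1$-split is not optimal.

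\medskip\noindent(d) Let $\gamma=1+\varepsilon$, $m=2$, $n=\lceil1/\varepsilon\rceil$ and $c_B^\gamma=Mn^\varepsilon$, where $M\in[1,\frac32]$. Then $sv_s=M(n/s)^\varepsilon$. We extend \eqref{eq:V12} to real $s$. All error terms below are uniform in $M$ as $\varepsilon\to0$.

By the analysis of \eqref{eq:unimodal}, $V(1,\cdot)$ is minimal at the point $s^*$ where $v=v_{s^*}$ solves $(1+v)\log(1+v)=\gamma v$. This gives $v_{s^*}\sim2\varepsilon$ and $s^*\sim M/(2\varepsilon)$. For small $\varepsilon$, then, $3<s^*<n-2$, and every integer minimizer of $V(1,\cdot)$ is within $1$ of $s^*$. For $|s-s^*|\le2$ we have $\varepsilon s=M/2+o(1)$ and $sv_s=M+o(1)$. Hence
\begin{equation}\label{eq:gap}
V(2,s)-V(1,s)=e^{-2M}(1+2M-e^M)+o(1).
\end{equation}
Next, $\log V(2,s)=\Phi(y,1/s)$ with $y=2^\gamma sv_s=2M+o(1)$, where
\[
\Phi(y,\delta)=-\frac{\log(1+\delta y)}\delta+\log\Bigl(1+\frac y{1+\delta y}\Bigr).
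\]
The function $\Phi$ is smooth at $\delta=0$, where $\Phi_y=-y/(1+y)$ and $\Phi_\delta=y^2(y-1)/(2+2y)$. Since $\mathrm dy/\mathrm ds=-\varepsilon y/s$, for $|s-s^*|\le2$ we obtain
\begin{equation}\label{eq:slope}
s^2\frac{\mathrm d}{\mathrm ds}\log V(2,s)=-\varepsilon sy\,\Phi_y-\Phi_\delta=\frac{2M^2(1-M)}{1+2M}+o(1).
\end{equation}

For $r=1,2$, let $K_r$ be the closed set of $M\in[1,\frac32]$ for which the matrix $V$ has a saddle point in row $r$. The main term of \eqref{eq:gap} is positive at $M=1$ and negative at $M=\frac32$. So for small $\varepsilon$ we have $1\notin K_1$ and $\frac32\in K_1$.

Suppose that a pure equilibrium exists for every $M$. Then $K_1\cup K_2=[1,\frac32]$ by (b), and by connectedness some $M$ lies in both sets. Saddle points are interchangeable, so for this $M$ there is an $s$ such that both $(1,s)$ and $(2,s)$ are saddle points. Thus $|s-s^*|\le1$ and $V(1,s)=V(2,s)$. By \eqref{eq:gap}, $M=t_0+o(1)$, where $t_0=1.256\ldots$ is the positive root of $e^t=1+2t$. For small $\varepsilon$, \eqref{eq:slope} then gives $V(2,s+1)<V(2,s)$. This contradicts the fact that $(2,s)$ is a saddle point.
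\end{proof}

\section{Monotonicity results}\label{se:mono}

\begin{corollary}
Let $\gamma=1$ and $n\ge2$. As $c_B/c_A$ increases from $1$ to $\infty$, the number of gladiators used by $A$ takes each of the values $m,m-1,\dots,1$, in this order. The change from $r+1$ to $r$ occurs at a ratio $\beta_r$ that does not depend on $m$ and satisfies
\[
\frac n{n-1}\Bigl(1+\frac2{6r+3}\Bigr)<\beta_r<\frac n{n-1}\Bigl(1+\frac1{3r}\Bigr).
\]
\end{corollary}

\begin{proof}
For finite $\eta$, \eqref{eq:eta} says that $c_B/c_A=\frac n{n-1}\bigl(1+\frac1{3\eta}\bigr)$. Now apply Theorem~\ref{th:one}.
\end{proof}

Theorem~\ref{th:cross} also has a statistical reading. The number $P_r(n/\beta)$ is the probability that an $F$ variable with $2r$ and $2n$ degrees of freedom exceeds $\beta$. For $n\ge2$ and $\beta>n/(n-1)$ this tail probability is unimodal in $r$, and its mode is within $1$ of $n/\bigl(3((n-1)\beta-n)\bigr)$. Otherwise it increases with $r$.

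\section{Comments and extensions}\label{se:comments}

The theorem of \cite{RSY} makes two general assertions: pure equilibria exist, and they consist of splits. The second assertion holds for all games exactly when $\gamma\ge1$. The first holds for $\gamma\le1$ and for $\gamma\ge\gamma_0$, but fails just above $\gamma=1$.

Two questions are not settled here. For $1<\gamma<\gamma_0$, Theorem~\ref{th:gamma}(b) finds all pure equilibria, but we have not determined the mixed equilibria when the matrix \eqref{eq:V} has no saddle point. The proof of Theorem~\ref{th:best}(a) does not apply to a mixed opponent, because mixing can destroy log-concavity.

For $\gamma<1$ we have no closed form for the best response to the dominant strategy. Theorem~\ref{th:best}(c) reduces it to a maximization in one real variable when $\gamma\le1/2$, and to finitely many maximizations in at most two variables when $1/2<\gamma<1$. We do not know whether three distinct values can actually occur.

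\end{document}
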